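\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\less}{\lesssim}
\newcommand{\disc}{\operatorname{disc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Birkhoff means of typical toral skew products]{Optimal uniform convergence rate for Birkhoff means of typical toral skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact exponent of uniform convergence of the Birkhoff means over typical analytic skew products on $\T^d$, in every dimension $d\ge3$ and for every H\"older class. Add a term $\la g$ to one coordinate of the affine skew product. For almost every analytic $g$, every $\la\ne0$ and every frequency in an explicit set of full measure, the rate on $C^\alpha(\T^d)$ is $N^{-\min(\alpha/d,\,1/2)+o(1)}$. In particular, smooth observables exhibit square root cancellation along every orbit. For $d\ge4$, every orbit also equidistributes in every cube of side $N^{-1/d+\delta}$.
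\end{abstract}

\maketitle

\section{Introduction and statements}

Let $T$ be a continuous transformation of $\T^d=(\R/\Z)^d$ whose only invariant probability measure is the Haar measure. For a continuous observable $\phi$ put
$$\phi^{(N)}:=\phi+\phi\circ T+\dots+\phi\circ T^{N-1}.$$
The means $\frac1N\phi^{(N)}$ converge uniformly to $\int\phi$, and we measure the speed by
$$\rho_N^\alpha(T):=\sup_{\|\phi\|_\alpha\le1}\Big\|\frac1N\,\phi^{(N)}-\int_{\T^d}\phi\Big\|_\infty .$$
Here $\alpha>0$ is arbitrary. If $\alpha=m+\beta$ with $m\ge0$ an integer and $\beta\in(0,1]$, then $\|\cdot\|_\alpha$ is the norm of the space $C^\alpha(\T^d)$ of functions whose derivatives of order $m$ are $\beta$-H\"older.

Apart from translations, the basic example is the {\em affine skew product}
$$S_\om(x_1,\dots,x_d)=(x_1+x_2,\ \dots,\ x_{d-1}+x_d,\ x_d+\om).$$
For Diophantine $\om$ and $\alpha\le1$, Klein, Liu and Melo~\cite{KLM} proved that
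$$\rho_N^\alpha(S_\om)\le N^{-\alpha/(1+d\,2^{d-1})+o(1)} .$$
They expected this to be far from optimal, and they asked for lower bounds and for a treatment of more general transformations.

There are two obstructions to fast convergence. A set of $N$ points leaves holes of size $N^{-1/d}$, and the Birkhoff sums of most characters have $L^2$ norm $\sqrt N$. The best possible rate is therefore
\begin{equation}\label{ideal}
N^{-\min(\alpha/d,\,1/2)} .
\end{equation}

For large $\alpha$, attaining~\eqref{ideal} for $S_\om$ requires square root cancellation in Weyl sums of degree $d$, uniformly in the lower order coefficients. This is classical when $d=2$, see~\cite{FJK,FF06}, and it is open for every $d\ge3$. Weyl's inequality saves a factor $N^{2^{1-d}}$ over the trivial bound. Vinogradov's mean value theorem~\cite{BDG,W19} saves $N^{1/(d(d-1))}$, see~\cite{B}, and the dynamical method of Flaminio and Forni~\cite{FF23} gives a comparable saving. For almost every $\om$, the saving in the exponent can be raised to order $1/d$, see~\cite{CS}. All these exponents tend to zero as $d$ grows.

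The map $S_\om$ belongs to the class introduced by Furstenberg~\cite{F}, who showed that unique ergodicity persists when one adds to each of the first $d-1$ coordinates a Lipschitz function of the subsequent ones. We prove that the rate~\eqref{ideal} is attained, up to $N^{o(1)}$, by {\em typical} maps of this kind. To our knowledge, the sharp exponent for smooth observables was not previously known for any of them when $d\ge3$.

A single nonlinear term suffices. For $d\ge3$ and a Lipschitz function $g\colon\T^2\to\R$, let
$$T_{\om,g}(x):=\big(x_1+x_2,\ \dots,\ x_{d-2}+x_{d-1}+g(x_{d-1},x_d),\ x_{d-1}+x_d,\ x_d+\om\big),$$
where only the coordinate of index $d-2$ differs from that of $S_\om$.

\begin{definition}
An irrational frequency $\om$, whose convergents have denominators $q_0=1,q_1,q_2,\dots$, is called {\em tame} if
\begin{equation}\label{tame}
\lim_{A\to\infty}\ \limsup_{n\to\infty}\ \frac1{\log q_n}\sum_{j=0}^{n}\log^+\frac{q_{j+1}}{A\,q_j}=0 .
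\end{equation}
\end{definition}

Every frequency of bounded type is tame, and so is almost every frequency. Indeed, if $a_j$ are the partial quotients, then $q_{j+1}/q_j\le a_{j+1}+1$ and $q_n\ge2^{(n-1)/2}$. Since $\log a_1$ is integrable,~\eqref{tame} follows from the ergodic theorem for the Gauss map.

\begin{definition}[\cite{HSY}]
A Borel subset $\mathcal G$ of a Banach space is {\em prevalent} if some compactly supported probability measure gives full mass to every translate of $\mathcal G$.
\end{definition}

Prevalent sets are dense, and countable intersections of prevalent sets are prevalent. A sufficient condition is that there be a finite dimensional subspace $\mathcal P$ such that, for every $g_0$, we have $g_0+p\in\mathcal G$ for Lebesgue almost every $p\in\mathcal P$.

Fix a Banach space $\mathcal B$ of real functions on $\T^2$ which contains the trigonometric polynomials and embeds continuously into the Lipschitz functions. For instance, $\mathcal B$ may consist of the real analytic functions with a bounded holomorphic extension to a given strip.

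\begin{theorem}\label{thm rate}
There is a prevalent set $\mathcal G\subset\mathcal B$ with the following property. For every $g\in\mathcal G$, every $d\ge3$, every real $\la\neq0$, every tame $\om$ and every $\alpha>0$,
$$\rho_N^\alpha(T_{\om,\la g})=N^{-\min(\alpha/d,\,1/2)+o(1)}\quad\text{as }N\to\infty .$$
\end{theorem}

\begin{remark}
Once $g$ is chosen, no tame frequency, nonzero coupling, observable or initial point is excluded. Thus, in the family $\la\mapsto T_{\om,\la g}$, the optimal exponent is attained by every member with the possible exception of the affine one. We do not settle the case $\la=0$.
\end{remark}

The same maps distribute their orbits optimally with respect to boxes. Let $\mu_{N,x}:=\frac1N\sum_{0\le n<N}\delta_{T^nx}$. The discrepancy $\disc_N(x)$ is the supremum of $\big|\mu_{N,x}(Q)-|Q|\big|$ over all products of intervals $Q\subset\T^d$.

\begin{theorem}\label{thm boxes}
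Let $T=T_{\om,\la g}$ be as in Theorem~\ref{thm rate}.
\begin{enumerate}[(i)]
\item We have $\sup_x\disc_N(x)=N^{-1/2+o(1)}$.
\item Let $d\ge4$ and $0<\delta\le1/d$. Uniformly in $x\in\T^d$ and in all cubes $Q$ of side at least $N^{-1/d+\delta}$,
$$\mu_{N,x}(Q)=\big(1+O(N^{-\delta/4})\big)\,|Q| .$$
\end{enumerate}
\end{theorem}

In particular, for $d\ge4$ every orbit enters every ball of radius $r$ within time $r^{-d-o(1)}$. By volume considerations the exponent $d$ cannot be lowered.

One may also perturb all of the first $d-2$ coordinates. Fix $d\ge3$ and a Banach space $\mathcal B'$ of tuples $\mathbf g=(g_1,\dots,g_{d-2})$, where $g_j$ is a real function of $(x_{j+1},\dots,x_d)$. Assume that $\mathcal B'$ embeds continuously into the Lipschitz tuples and contains all tuples of trigonometric polynomials in $(x_{d-1},x_d)$.

\begin{theorem}\label{thm general}
For a prevalent set of $\mathbf g\in\mathcal B'$, every $\la\ne0$ and every tame $\om$, the map $S_\om+\la\,(g_1,\dots,g_{d-2},0,0)$ satisfies the conclusions of Theorem~\ref{thm rate} and Theorem~\ref{thm boxes}\,(i).
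\end{theorem}

Let us describe the method. The function $g$ enters the iterates through its Birkhoff sums over the two dimensional skew product. The growth of these sums is what produces mixing for time changes of Heisenberg nilflows, in the works of Avila, Forni and Ulcigrai~\cite{AFU} and of Forni and Kanigowski~\cite{FK}. We need such growth along every orbit and with general weights. Lemma~\ref{frame} provides it: a weight of bounded variation spread over $M$ consecutive times correlates, at size $\sqrt M$, with one of a {\em bounded} number of Fourier modes. A random trigonometric polynomial of fixed degree then creates exact orthogonality between well separated times, on nearly all scales at once. This controls moments of arbitrarily high order, which is enough to take the supremum over all initial points, frequencies and couplings.

The remaining devices are borrowed. They are superorthogonality (see~\cite{P}), induction on scales as in decoupling theory~\cite{BDG}, an inequality of Rosenthal type~\cite{R}, and the passage from mean values to suprema used for Weyl sums in~\cite{W16,CS}.

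Section~\ref{base} contains the estimates on quadratic exponential sums. In Section~\ref{fibers} we study random perturbations and construct the set $\mathcal G$. Theorems~\ref{thm rate} and~\ref{thm boxes} are proved in Section~\ref{rates}, and Theorem~\ref{thm general} in Section~\ref{general}.

\section{The base: the two dimensional skew product}\label{base}

We write $e(\theta)=e^{2\pi i\theta}$, $\|\theta\|=\operatorname{dist}(\theta,\Z)$, $e_k(x)=e(k\cdot x)$ and $|k|=\max_j|k_j|$. The notation $X\less Y$ means $X\le CY$, and the dependence of $C$ is indicated in each section. The Fej\'er kernel is
$$\Phi_K(\theta):=\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)e(k\theta),\qquad 0\le\Phi_K(\theta)\le\min\Big(K,\frac1{4K\|\theta\|^2}\Big).$$
On a torus of higher dimension, $\Phi_K(x):=\prod_j\Phi_K(x_j)$.

The orbit of $v=(y,z)\in\T^2$ under $(y,z)\mapsto(y+z,z+\om)$ is $v_t=(y_t,z_t)$, $t\in\Z$, where
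$$y_t=y+tz+\binom t2\om,\qquad z_t=z+t\om .$$
Note that $y_{t+h}-y_t-ht\om$ does not depend on $t$. All estimates in this section are uniform in $v$.

\subsection*{Some arithmetic considerations}
Let $A\ge1$. We say that a positive integer $M$ is an {\em $A$-regular scale} for $\om$ if
\begin{equation}\label{regular}
\|h\om\|\ge A^{-1}h^{-2/3}M^{-1/3}\quad\text{for all }1\le h\le4M .
\end{equation}
In particular, $\|h\om\|\ge1/(3AM)$ for these $h$.

Fix $\ep\in(0,\frac1{100})$ and an integer $J\ge2$. Given $N\ge2$, define $s$ by $J^{s-1}<N\le J^s$. Let $\Omega_N(A)$ be the closed set of all $\om\in\T$ such that
\begin{enumerate}[(a)]
\item $h\|h\om\|\ge A^{-1}N^{-\ep}$ for $1\le h\le N^2$;
\item the number $\nu$ of scales among $J,J^2,\dots,J^s$ that are not $A$-regular satisfies $J^\nu\le N^\ep$.
\end{enumerate}

\begin{lemma}\label{arith}
\begin{enumerate}[(i)]
\item If $\om$ is tame and $A$ is large enough, then $\om\in\Omega_N(A)$ for all large $N$.
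\item For $N$ large in terms of $A$ and $J$, the $N^{-7}$-neighborhood of $\Omega_N(A)$ is contained in $\Omega_N(2A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\|h\om\|>1/(2q_{j+1})$ when $q_j\le h<q_{j+1}$. The last term of the sum in~\eqref{tame} shows that $q_{n+1}=q_n^{1+o(1)}$. Hence $h\|h\om\|\ge c\,h^{-\ep/2}$ for some $c>0$ and all $h\ge1$, which gives (a) for $A\ge1/c$.

Suppose that~\eqref{regular} fails for some $h$, and let $q_j\le h<q_{j+1}$. With $\theta_j:=8q_{j+1}/(Aq_j)$ we obtain
$$q_j/4\le M<\theta_j^3\,q_j/64 .$$
This interval contains at most $3\log_2^+\theta_j$ powers of $J$. Therefore
$$\nu\le3\sum_{j\colon q_j\le4JN}\log_2^+\theta_j .$$
By~\eqref{tame}, if $A$ is large, this is at most $\ep\log N/\log J$ for all large $N$. This proves (i).

For large $N$, the conditions defining $\Omega_N(A)$ involve only $h\le N^2$, and the lower bounds they impose on $\|h\om\|$ are at least $N^{-3}$. Moving $\om$ by $N^{-7}$ changes $\|h\om\|$ by at most $N^{-5}$. This proves (ii).
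\end{proof}

\subsection*{Birkhoff sums of Fourier modes}
The following bounds are standard.

\begin{lemma}\label{upper}
Let $\om\in\Omega_N(A)$, let $KM\le N^2$ and let $I$ be an interval of $M$ integers. Put $\Sigma(a,b):=\sum_{t\in I}e(ay_t+bz_t)$. With constants depending on $\ep$ and $A$,
\begin{equation}\label{upper1}
\sum_{0<|a|\le K}\sup_b|\Sigma(a,b)|^2\less N^{2\ep}KM,\qquad \sum_{0<|b|\le K}|\Sigma(0,b)|\less N^{2\ep}K .
\end{equation}
Consequently, for all $v'\in\T^2$,
\begin{gather}
\sum_{0<|(a,b)|\le K}|\Sigma(a,b)|^2\less N^{4\ep}K^2M,\label{upper2}\\
\sum_{t\in I}\Phi_K(v_t-v')=M+O\big(N^{2\ep}K^2M^{1/2}\big).\label{upper3}
\end{gather}
\end{lemma}

\begin{proof}
For $H\le N^2$, condition (a) shows that the points $h\om$, $0\le h\le H$, are $(AN^\ep H)^{-1}$-separated. Thus $\sum_{h=1}^H\|h\om\|^{-1}\less N^\ep H\log N$, which gives the second bound in~\eqref{upper1}. Expanding the square,
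$$|\Sigma(a,b)|^2\le M+\sum_{h=1}^M\|ah\om\|^{-1}.$$
Sum over $a$ and use that an integer up to $N^2$ has $O(N^{\ep/2})$ divisors. This gives the first bound in~\eqref{upper1}. The two bounds imply~\eqref{upper2}, and~\eqref{upper3} follows by expanding $\Phi_K$ and applying the Cauchy--Schwarz inequality.
\end{proof}

\subsection*{A lower bound for weighted sums}
For a finitely supported $w\colon\Z\to\R$, let $\nabla w(t):=w(t)-w(t-1)$ and
$$\widehat w(a,b):=\sum_t w(t)\,e(ay_t+bz_t).$$
The essential feature of the next lemma is that $L$ does not depend on $M$.

\begin{lemma}\label{frame}
Given $A\ge1$ and $\eta>0$, there are $L$ and $M_0$ with the following property. Let $M\ge M_0$ be $A$-regular for $\om$. Let $w\neq0$ be supported on an interval of $M$ integers and satisfy $\|w\|_2^2\ge\eta M\|\nabla w\|_1^2$. Then there are integers $1\le a\le L$ and $|b|\le L$ such that
$$|\widehat w(a,b)|\ge\tfrac12\|w\|_2 .$$
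\end{lemma}

\begin{proof}
Normalize $\|\nabla w\|_1=1$, so that $\|w\|_\infty\le1$. Implied constants in this proof depend only on $A$. Let $a$ be a large integer, assume that $M\ge2a^4$, and put
$$m:=\lfloor M/a^4\rfloor,\qquad w_0(t):=\frac1m\sum_{j=0}^{m-1}w(t-j).$$

We first compare $w$ with $w_0$. We have
$$w(t)-w_0(t)=\sum_{t'}\nabla w(t')\,\kappa(t-t'),\qquad\kappa:=\frac1m\sum_{l=0}^{m-1}\mathbf 1_{[0,l)} .$$
Hence $\|w-w_0\|_2\le\sqrt m$, and $|\widehat w(a,b)-\widehat w_0(a,b)|$ is bounded by the supremum of $|\sum_{t\in I}e(ay_t+bz_t)|$ over intervals $I$ of at most $m$ integers.

To estimate these sums we use the classical bound~\cite[Theorem 6]{FJK}: if $\gcd(p,q)=1$ and $|\theta-p/q|\le q^{-2}$, then for all $l\ge1$ and $\beta\in\R$, with an absolute constant,
$$\Big|\sum_{t=1}^{l}e(\theta t^2+\beta t)\Big|\less\frac l{\sqrt q}+\sqrt q .$$
In our case $\theta=a\om/2$. By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le m$ and $|q\theta-p|\le1/m$. Then $h:=aq\le M$ satisfies $\|h\om\|\le2/m$, so~\eqref{regular} gives $aq\gtrsim m^{3/2}M^{-1/2}$. It follows that $m^2/q\less a(mM)^{1/2}\le M/a$. Since also $q\le M/a$, for all $b$ we have
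\begin{equation}\label{rough}
|\widehat w(a,b)-\widehat w_0(a,b)|+\|w-w_0\|_2\less\sqrt{M/a}.
\end{equation}

Next we average $|\widehat w_0(a,b)|^2$ over $|b|<a^2$, with the probability weights $\pi_b:=a^{-2}(1-|b|/a^2)$. Writing $G:=a^{-2}\Phi_{a^2}\le1$, we get
\begin{equation}\label{average}
\sum_b\pi_b\,|\widehat w_0(a,b)|^2=\|w_0\|_2^2+\sum_{0<|h|\le2M}G(h\om)\,C_h,
\end{equation}
where $|C_h|=|\sum_tf_h(t)\,e(ah\om t)|$ and $f_h(t):=w_0(t+h)\,w_0(t)$. We have
$$\|w_0\|_\infty\le1,\quad\|\nabla w_0\|_1\le1,\quad\|\nabla w_0\|_\infty\le1/m,\quad\|\nabla^2w_0\|_1\le2/m .$$
Thus $\|f_h\|_1\less M$, $\|\nabla f_h\|_1\less1$ and $\|\nabla^2f_h\|_1\less1/m$. Summing by parts once or twice,
$$|C_h|\less\min\big(M,\ \|ah\om\|^{-1},\ m^{-1}\|ah\om\|^{-2}\big)\le\min\big(M,\ m^{-1/4}\|ah\om\|^{-5/4}\big).$$

By~\eqref{regular}, the points $h\om$ with $|h|\le2M$ are $\tau$-separated, where $\tau:=1/(3AM)$. Divide $\T$ into $a$ arcs of length $1/a$ centered at the points $j/a$. On the $j$-th arc, $\|ah\om\|=a\|h\om-j/a\|$. In each arc, the points at distance at least $\tau$ from the center contribute to $\sum|C_h|$ at most a constant times
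$$m^{-1/4}\sum_{i\ge1}(ai\tau)^{-5/4}\less Ma^{-1/4}.$$
There are at most two other points in the arc, and they contribute $O(M)$. For $j=0$ the only such point is $h=0$, which is excluded. On the other arcs $G\le a^{-2}$. The last sum in~\eqref{average} is therefore $O(Ma^{-1/4}+a\cdot a^{-2}M)$.

It follows that $|\widehat w_0(a,b)|^2\ge\|w_0\|_2^2-O(Ma^{-1/4})$ for some $|b|<a^2$. Since $\|w\|_2^2\ge\eta M$, this and~\eqref{rough} prove the lemma when $a$ is large in terms of $A$ and $\eta$, with $L=a^2$ and $M_0=2a^4$.
\end{proof}

\section{The fibers: random perturbations}\label{fibers}

Fix $d\ge3$, $\ep\in(0,\frac1{100})$ and $A\ge1$. Choose an even integer $R$ and then an integer $J$, both depending only on $d$ and $\ep$, such that
\begin{equation}\label{RJ}
\ep R\ge d+3+(2d+2)(d+4),\qquad J^\ep\ge2R^2 .
\end{equation}
The sets $\Omega_N(A)$ are formed with these $\ep$ and $J$. Unless stated otherwise, constants in this section depend only on $d$, $\ep$ and $A$.

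Put $D:=d-2$ and write $x=(u,v)\in\T^D\times\T^2$. Let $U$ be the unipotent matrix given by $(Uu)_j=u_j+u_{j+1}$ for $j<D$ and $(Uu)_D=u_D$, and let $\iota:=(0,\dots,0,1)\in\Z^D$. Then $T^n_{\om,\la g}x=(u(n),v_n)$, where
\begin{equation}\label{iterates}
u(n)=U^nu+\sum_{0\le t<n}\big(y_t+\la g(v_t)\big)\,U^{n-1-t}\iota .
\end{equation}
For $k\in\Z^D$ and $l\in\Z$ define
$$P_k(l):=k\cdot U^l\iota=\sum_{j=0}^{D-1}k_{D-j}\binom lj,\qquad H_M(k):=\max_{0\le j<D}|k_{D-j}|\,M^j .$$

Given $g_0\in\mathcal B$ and an integer $L$, we take $g=g_0+p_\xi$, where
$$p_\xi(y,z):=\sum_{1\le a\le L}\ \sum_{|b|\le L}\big(\xi_{a,b}\cos2\pi(ay+bz)+\xi'_{a,b}\sin2\pi(ay+bz)\big).$$
The coefficients are independent, with density $(\sin\pi\xi/\pi\xi)^2$. This density is positive almost everywhere, and its Fourier transform $(1-|\theta|)_+$ vanishes for $|\theta|\ge1$. We let $u$ be uniformly distributed in $\T^D$ and independent of $\xi$. The symbols $\E$ and $\|\cdot\|_R$ refer to the pair $(u,\xi)$, while $g_0$, $\om$, $\la$ and $v$ are held fixed.

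\subsection*{Orthogonality at a regular scale}

\begin{lemma}\label{orth}
There are $L$ and $M_1$, depending only on $d,\ep,A$, such that the following holds. Let $|\la|\ge1/A$, and let $M\ge M_1$ be a power of $J$ which is $A$-regular for $\om$. Let $n_1,\dots,n_R\ge0$ lie in an interval of $M$ integers.
\begin{enumerate}[(i)]
\item Suppose that $|n_i-n_1|\ge M/J$ for all $i\ge2$. If $k_1,\dots,k_R\in\Z^D$ satisfy $k_1\ne0$ and $H_M(k_i)\le4H_M(k_1)$ for all $i$, then
$$\E\,e\Big(\sum_ik_i\cdot u(n_i)\Big)=0 .$$
\item If $|n_i-n_j|\ge M/J$ for all $i\ne j$, then $u(n_1),\dots,u(n_R)$ are independent and uniformly distributed.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{iterates}, the integral in $u$ vanishes unless $\sum_ik_iU^{n_i}=0$, the $k_i$ being regarded as row vectors. Assume this relation, and define for all $t\in\Z$
$$w(t):=\sum_{i}P_{k_i}(n_i-1-t)\,\mathbf 1_{t<n_i}.$$
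Clearly $w(t)=0$ for $t\ge\max n_i$. For $t<\min n_i$ we have $w(t)=(\sum_ik_iU^{n_i})U^{-1-t}\iota=0$. So $w$ is supported on an interval of $M$ nonnegative integers, and
\begin{equation}\label{phase}
\sum_ik_i\cdot u(n_i)=\sum_tw(t)\big(y_t+\la g_0(v_t)\big)+\la\sum_tw(t)\,p_\xi(v_t)\pmod 1 .
\end{equation}

Let $H:=H_M(k_1)\ge1$. On the support of $w$ we have $|n_i-1-t|\le M$, so $\|w\|_\infty\less H$. Moreover, $w$ consists of at most $R+1$ polynomial pieces of degree less than $D$, so it has a bounded number of intervals of monotonicity. Hence $\|\nabla w\|_1\less H$.

Since $n_1$ is isolated, for $-M/J\le l<M/J$ we have
$$w(n_1-1-l)=\sum_{j=0}^{D-1}\big(c_j+c_j'\,\mathbf 1_{l\ge0}\big)M^{-j}\binom lj ,$$
where the $c_j$ are some real numbers, and the $c_j'$, which come from $P_{k_1}$, satisfy $\max_j|c'_j|=H$. The sum of $M^{-1}w(n_1-1-l)^2$ over this range is a quadratic form in $(c,c')$. As $M\to\infty$, this form converges to
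$$\int_{-1/J}^{1/J}\Big(\sum_{j=0}^{D-1}\big(c_j+c_j'\,\mathbf 1_{\sigma\ge0}\big)\frac{\sigma^j}{j!}\Big)^2d\sigma ,$$
which is positive definite. Thus $\|w\|_2^2\gtrsim MH^2$ for large $M$.

Lemma~\ref{frame} therefore applies with some $\eta=\eta(d,\ep)$, and this determines $L$. For $M_1$ large it provides $(a,b)$ with $|\la\widehat w(a,b)|\ge2$. In~\eqref{phase}, the coefficients of $\xi_{a,b}$ and $\xi'_{a,b}$ are the real and imaginary parts of $\la\widehat w(a,b)$. One of them has modulus at least $1$, so the integral in that variable vanishes. This proves (i).

For (ii), take any nonzero $(k_1,\dots,k_R)$, relabel so that $H_M(k_1)$ is maximal, and apply (i). All nontrivial Fourier coefficients of the joint law vanish.
\end{proof}

\subsection*{Moments of Birkhoff sums}
In this subsection $L$ is given by Lemma~\ref{orth}, $|\la|\ge1/A$ and $\om\in\Omega_N(A)$. For $0\le i\le s$, the {\em blocks of level $i$} are the intervals $[lJ^i,(l+1)J^i)$ contained in $[0,J^s)$. Given continuous functions $f_n$ on $\T^D$ and a block $B$, put
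$$X_B:=\sum_{n\in B}f_n(u(n)).$$
A set $\mathcal K\subset\Z^D\setminus\{0\}$ is called {\em balanced} if $|k'_j|\le4|k_j|$ for all $k,k'\in\mathcal K$ and all $j$.

\begin{proposition}\label{moments}
\begin{enumerate}[(i)]
\item If all the $f_n$ have their Fourier support in the same balanced set, then for $0\le i\le s$,
$$\|X_{[0,J^s)}\|_R^2\less N^{2\ep}\sum_{B\text{ of level }i}\|X_B\|_R^2 .$$
\item If all the $f_n$ are nonnegative, then for every block $B_0$,
$$\|X_{B_0}\|_R\less N^{3\ep}\Big(\sum_{n\in B_0}\int f_n+\max_n\|f_n\|_\infty\Big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Call a level $i\ge1$ {\em good} if $J^i\ge M_1$ and $J^i$ is $A$-regular. If $\nu'$ is the number of other levels in $\{1,\dots,s\}$, then condition (b) and~\eqref{RJ} give
\begin{equation}\label{losses}
J^{\nu'}\less N^\ep,\qquad(2R^2)^s\le(JN)^\ep\less N^\ep .
\end{equation}
A block $W$ of length $M>1$ is the union of $J$ consecutive blocks $B$ of length $M/J$. We split these into an even and an odd class. Distinct blocks in the same class are more than $M/J$ apart.

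(i) Suppose that the level of $W$ is good, and let $Y$ be the sum of the $X_B$ over one class. Expand $\E|Y|^R$ as a sum over tuples $(B_1,\dots,B_R)$. If some block occurs exactly once in a tuple, the corresponding term vanishes, as one sees by expanding into characters and applying Lemma~\ref{orth}\,(i).

We bound the other terms by H\"older's inequality, and group them according to the partition of $\{1,\dots,R\}$ into sets of indices with equal blocks. There are at most $R^R$ partitions. Each part has size $r\ge2$, and $\sum_B\|X_B\|_R^r\le(\sum_B\|X_B\|_R^2)^{r/2}$. Hence $\|Y\|_R^2\le R^2\sum\|X_B\|_R^2$, the sum being over that class. Adding the two classes,
$$\|X_W\|_R^2\le2R^2\sum_{B\subset W}\|X_B\|_R^2 .$$
At any other level the same holds with $J$ in place of $2R^2$, by the triangle and Cauchy--Schwarz inequalities. Iterating and using~\eqref{losses} proves (i).

(ii) Nonnegative numbers $c_B$ with sum $c$ satisfy
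$$c^R\le(2R)^R\sum_Bc_B^R+2^R\sum_{B_1,\dots,B_R\text{ distinct}}c_{B_1}\cdots c_{B_R}.$$
Indeed, either some $c_B\ge c/(2R)$, or removing fewer than $R$ terms always leaves a sum of at least $c/2$. Apply this to the $X_B$ in each class. At a good level, Lemma~\ref{orth}\,(ii) shows that the expectation of a product over distinct blocks factors. Therefore
$$\E X_W^R\le(4R)^R\sum_{B\subset W}\E X_B^R+4^R(\E X_W)^R .$$
At any level, $\E X_W^R\le J^R\sum_{B\subset W}\E X_B^R$.

Put $E_i:=(\E X_{B_0})^R+\sum_W\E X_W^R$, where $W$ runs over the blocks of level $i$ contained in $B_0$. Since $\sum_W(\E X_W)^R\le(\E X_{B_0})^R$, we get $E_i\le(4R)^RE_{i-1}$ at good levels and $E_i\le J^RE_{i-1}$ at the others. By~\eqref{losses}, $\|X_{B_0}\|_R\less N^{2\ep}E_0^{1/R}$. Finally,
$$E_0^{1/R}\le\E X_{B_0}+(JN)^{1/R}\max_n\|f_n\|_\infty .$$
This proves (ii), because $1/R\le\ep$ and each $u(n)$ is uniformly distributed.
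\end{proof}

We apply this to two kinds of {\em test functions} $\psi$ at time $N$, each with a natural size $\mathcal N(\psi)$ for its Birkhoff sum.
\begin{enumerate}[(1)]
\item The characters $\psi=e_k$ with $k\in\Z^d$, $|k|\le N$ and $(k_1,\dots,k_D)\ne0$. For these, $\mathcal N(\psi):=N^{1/2}$.
\item When $d\ge4$, the functions $\psi(u,v)=(\Phi_K(u)-1)\,\Phi_K(v)$, where $K\le N^{1/d}$ is a power of two. For these, $\mathcal N(\psi):=(K^dN)^{1/2}$.
\end{enumerate}
There are $O(N^d)$ test functions. For $x,x'\in\T^d$ put
$$Z_\psi:=\sum_{0\le n<N}\psi\big(T^n_{\om,\la g}x-x'\big).$$

\begin{proposition}\label{test}
For large $N$, every test function satisfies $\|Z_\psi\|_R\less N^{7\ep}\mathcal N(\psi)$.
\end{proposition}

\begin{proof}
We always set $f_n=0$ for $n\ge N$. For a character, apply Proposition~\ref{moments}\,(i) with $i=0$ and a balanced set consisting of one point.

Now let $\psi$ be of the second kind. Choose the level $i\le s$ for which $M:=J^i$ satisfies $K^d\le M<JK^d$. Let $B$ be a block of this level. Since $d\ge4$, we have $K^2\le M^{1/2}$, and~\eqref{upper3} gives $\sum_{n\in B}\Phi_K(v_n-v')\less N^{2\ep}K^d$. By Proposition~\ref{moments}\,(ii), for all $x'=(u',v')$,
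\begin{equation}\label{nonconc}
\Big\|\sum_{n\in B}\Phi_K(u(n)-u')\,\Phi_K(v_n-v')\Big\|_R\less N^{5\ep}K^d .
\end{equation}

We decompose $\Phi_K(u)-1$ into balanced pieces. On $\T$, let $V_0:=1$ and let $V_l:=2\Phi_{2^l}-\Phi_{2^{l-1}}$, $l\ge1$, be the de la Vall\'ee Poussin kernels. Put $\Delta_0:=1$ and $\Delta_l:=V_l-V_{l-1}$. Then $\|\Delta_l\|_{L^1}\le6$, and for $l\ge1$ the Fourier support of $\Delta_l$ lies in $2^{l-2}<|k|<2^l$. On $\T^D$ we have
$$\Phi_K-1=\sum_{\mathbf l\ne0}\Psi_{\mathbf l},\qquad\Psi_{\mathbf l}:=\Phi_K*(\Delta_{l_1}\otimes\dots\otimes\Delta_{l_D}).$$
There are $O(\log^DN)$ nonzero terms, and each has balanced Fourier support.

Take $f_n(u):=\Psi_{\mathbf l}(u-u')\,\Phi_K(v_n-v')$ for $n<N$. The function $\Psi_{\mathbf l}$ is a superposition of translates of $\Phi_K$ with total mass at most $6^D$. So~\eqref{nonconc} and Minkowski's inequality give $\|X_B\|_R\less N^{5\ep}K^d$. At most $2N/K^d$ blocks of level $i$ meet $[0,N)$, so Proposition~\ref{moments}\,(i) yields
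$$\|X_{[0,J^s)}\|_R\less N^{6\ep}(K^dN)^{1/2}.$$
Summing over $\mathbf l$ completes the proof.
\end{proof}

\subsection*{From moments to uniform bounds}
Let $\mathcal G_N$ be the set of $g\in\mathcal B$ such that
\begin{equation}\label{uniform}
|Z_\psi|\le N^{8\ep}\mathcal N(\psi)
\end{equation}
for all test functions at time $N$, all $x,x'\in\T^d$, all $\om\in\Omega_N(A)$ and all $\la$ with $1/A\le|\la|\le A$. This set is closed. Define the Borel set
$$\mathcal G(d,\ep,A):=\bigcup_{N_0}\bigcap_{N\ge N_0}\mathcal G_N .$$

\begin{proposition}\label{prevalent}
The set $\mathcal G(d,\ep,A)$ is prevalent.
\end{proposition}

\begin{proof}
Take $L$ from Lemma~\ref{orth} with $2A$ in place of $A$. Fix $g_0\in\mathcal B$ and let $g=g_0+p_\xi$. Define
$$I_N(\xi):=\sum_\psi\int\Big(\frac{|Z_\psi|}{\mathcal N(\psi)}\Big)^R\,d\om\,d\la\,dx\,dx',$$
where the integral is over $\om\in\Omega_N(2A)$, $1/(2A)\le|\la|\le2A$ and $x,x'\in\T^d$. By Proposition~\ref{test} and Fubini's theorem, the mean of $I_N$ is $O(N^{d+7\ep R})$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\xi$,
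\begin{equation}\label{BC}
I_N(\xi)\le N^{d+2+7\ep R}\quad\text{for all large }N .
\end{equation}

Fix such a $\xi$. Constants may now depend on $g$. Because the map is triangular, a descending induction on $j$ shows that for $n\le N$ and $|\la|\le 2A$, the $j$-th coordinate of $T^n_{\om,\la g}x$ is an $O(N^{d+1-j})$-Lipschitz function of $(\om,\la,x)$. The test functions are $O(N^2)$-Lipschitz. Hence $Z_\psi$ is $O(N^{d+3})$-Lipschitz in $(\om,\la,x,x')$.

Suppose that $N$ is large and that~\eqref{uniform} fails at some admissible point. Then $|Z_\psi|\ge\frac12N^{8\ep}\mathcal N(\psi)$ on the cube of radius $N^{-d-4}$ around that point. This cube has dimension $2d+2$, and by Lemma~\ref{arith}\,(ii) it lies in the domain of integration. Using~\eqref{RJ},
$$I_N(\xi)\gtrsim N^{8\ep R-(2d+2)(d+4)}\ge N^{d+3+7\ep R},$$
which contradicts~\eqref{BC}. Thus $g_0+p_\xi\in\mathcal G(d,\ep,A)$ for almost every $\xi$. The law of $\xi$ is equivalent to Lebesgue measure and $L$ does not depend on $g_0$, so the set is prevalent.
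\end{proof}

\section{The rate of convergence}\label{rates}

Let $\mathcal G$ be the intersection of the sets $\mathcal G(d,\ep,A)$ over all integers $d\ge3$, $A\ge1$ and all rational $\ep\in(0,\frac1{100})$. It is prevalent.

Fix $g\in\mathcal G$, $d\ge3$, $\la\ne0$ and a tame $\om$, and let $T=T_{\om,\la g}$. Given a rational $\ep$, Lemma~\ref{arith}\,(i) provides an integer $A\ge\max(|\la|,1/|\la|)$ such that $\om\in\Omega_N(A)$ for all large $N$. So both Lemma~\ref{upper} and the bound~\eqref{uniform} apply to $T$ for all large $N$. In this section constants may depend on $T$, $\alpha$ and $\ep$, but not on $N$, on the initial point or on the observable.

\subsection*{Sharp lower bounds}
These hold for every choice of $g$, $\la$ and $\om$.

Take $\phi(x)=\cos2\pi x_{d-1}$. The functions $e(\pm y_t)$, $t\ge0$, are orthonormal in $L^2(\T^2)$, so
\begin{equation}\label{lower L2}
\|\phi^{(N)}\|_\infty\ge\|\phi^{(N)}\|_{L^2}=\sqrt{N/2}.
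\end{equation}

Next, divide $\T^d$ into $m^d$ equal cubes, where $m=\lceil(2N)^{1/d}\rceil$. A given orbit segment of length $N$ misses at least half of them. On each missed cube place a rescaled copy, of height $m^{-\alpha}$, of a fixed nonnegative smooth bump supported in the open unit cube. The sum of these bumps has bounded $C^\alpha$ norm, has integral $\gtrsim m^{-\alpha}$, and vanishes on the segment. Together with~\eqref{lower L2}, this gives
\begin{equation}\label{lower}
\rho^\alpha_N(T)\gtrsim N^{-\min(\alpha/d,\,1/2)}.
\end{equation}

\begin{remark}
If $\om$ has bounded type, then all scales are $A$-regular for some $A$. Lemma~\ref{frame} with $w=\mathbf 1_{[0,N)}$ then gives more than~\eqref{lower L2}: for {\em every} initial point and every large $N$, one of a fixed finite set of nontrivial characters has a Birkhoff sum of modulus at least $\frac12\sqrt N$. This applies to the affine skew product as well.
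\end{remark}

\subsection*{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm rate}]
Use~\eqref{uniform} for the characters that depend on $u$, and~\eqref{upper2} for the others. For $K\le N$ and all $x$ we obtain
$$\sum_{0<|k|\le K}|e_k^{(N)}(x)|^2\less N^{16\ep}K^dN .$$
By the Cauchy--Schwarz inequality and Parseval's identity, every trigonometric polynomial $f$ of degree at most $K$ then satisfies
\begin{equation}\label{trig}
\Big\|\frac1Nf^{(N)}-\int f\Big\|_\infty\less N^{8\ep}\Big(\frac{K^d}N\Big)^{1/2}\|f\|_{L^2}.
\end{equation}

Let $\|\phi\|_\alpha\le1$. By Jackson's theorem (see~\cite[Chapter 5]{Timan}), there are trigonometric polynomials $\phi_j$ of degree at most $2^j$ with $\|\phi-\phi_j\|_\infty\less2^{-\alpha j}$. Choose $l$ with $2^l\le N^{1/d}<2^{l+1}$ and write
$$\phi=\phi_0+\sum_{j=1}^l(\phi_j-\phi_{j-1})+(\phi-\phi_l).$$
We bound the last term trivially and apply~\eqref{trig} to the others. This gives
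$$\rho_N^\alpha(T)\less N^{8\ep-1/2}\sum_{j=0}^l2^{j(d/2-\alpha)}+N^{-\alpha/d}\less N^{9\ep-\min(\alpha/d,\,1/2)} .$$
Since $\ep$ is arbitrarily small, this and~\eqref{lower} prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm boxes}]
(i) The Erd\H os--Tur\'an--Koksma inequality (see~\cite[Chapter 2]{KN}) gives
$$\disc_N(x)\less\frac1N+\frac1N\sum_{0<|k|\le N}\frac{|e_k^{(N)}(x)|}{\prod_j\max(1,|k_j|)} .$$
For the characters that depend on $u$ we use~\eqref{uniform}. For the others we use~\eqref{upper1} on dyadic ranges, together with the Cauchy--Schwarz inequality. The result is $\disc_N(x)\less N^{-1/2+9\ep}$.

Conversely, by the Koksma--Hlawka inequality~\cite[Chapter 2]{KN}, the error in the Birkhoff mean of a fixed smooth function is $O(\disc_N(x))$. So~\eqref{lower L2} gives $\sup_x\disc_N(x)\gtrsim N^{-1/2}$.

(ii) Take $\ep\le\delta/16$, let $K$ be the largest power of two not exceeding $N^{1/d-\delta/2}$, and write $\mu=\mu_{N,x}$. On $\T^d$ we have $\Phi_K(u,v)=\psi(u,v)+\Phi_K(v)$, where $\psi$ is a test function of the second kind. By~\eqref{uniform} and~\eqref{upper3}, and since $d\ge4$,
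\begin{equation}\label{flat}
\|\mu*\Phi_K-1\|_\infty\less N^{8\ep}(K^d/N)^{1/2}\le N^{-\delta/2}.
\end{equation}
Since $\Phi_K\gtrsim K^d$ on the cube of side $1/K$ centered at $0$, every cube of side $1/K$ has $\mu$-measure $O(K^{-d})$.

Let $Q$ have side $r\ge N^{-1/d+\delta}$, and put $\sigma:=rN^{-\delta/4}$, so that $K\sigma\ge\frac12N^{\delta/4}$. Summing the pointwise bound on $\Phi_K$ over cubes of side $1/K$, we find that for every $x'$,
\begin{equation}\label{tails}
\int_{|x''-x'|\ge\sigma}\Phi_K(x''-x')\,d\mu(x'')\less\frac1{K\sigma}\less N^{-\delta/4}.
\end{equation}
The same holds with the Haar measure in place of $\mu$.

Let $Q^\pm$ be the cubes concentric with $Q$ of side $\min(1,r\pm2\sigma)$. Their volumes are $(1+O(N^{-\delta/4}))|Q|$. By~\eqref{tails} and its version for the Haar measure,
$$\big(1-O(N^{-\delta/4})\big)\mu(Q)\le\int_{Q^+}\mu*\Phi_K,\qquad\int_{Q^-}\mu*\Phi_K\le\mu(Q)+O(N^{-\delta/4})\,|Q| .$$
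Inserting~\eqref{flat} in both integrals proves (ii).
\end{proof}

\section{The general skew product case}\label{general}

The coefficients in Proposition~\ref{moments} are arbitrary, which allows us to absorb further nonlinear terms into them.

\begin{proof}[Proof of Theorem~\ref{thm general}]
Keep the parameters of Section~\ref{fibers}. Fix $\mathbf g_0\in\mathcal B'$ and let
$$\mathbf g:=\mathbf g_0+\big(p_{\xi^1}(v),\dots,p_{\xi^D}(v)\big),$$
where $\xi^1,\dots,\xi^D$ are independent copies of $\xi$. Let $T$ be the corresponding map, with $\om\in\Omega_N(A)$ and $|\la|\ge1/A$.

Let $e_k$ be a test function of the first kind, and let $j\le D$ be the first index with $k_j\ne0$. The coordinates of $T^nx$ of index greater than $j$ do not depend on $x_j$ or on $\xi^j$. Hence
$$e_k(T^nx)=c_n\,e(k_j\zeta_n),\qquad\zeta_n:=x_j+\sum_{0\le t<n}\big(y_t+\la\,p_{\xi^j}(v_t)\big),$$
where $|c_n|=1$ and $c_n$ does not depend on $(x_j,\xi^j)$.

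Condition on all the other variables. The sequence $(\zeta_n)$ has the same law as the last coordinate of $(u(n))$ in~\eqref{iterates} with $g_0=0$. Proposition~\ref{moments}\,(i), applied with $i=0$ and $f_n(u)=c_ne(k_ju_D)$, gives
$$\|e_k^{(N)}\|_R\less N^{1/2+\ep}.$$
This is Proposition~\ref{test} for test functions of the first kind.

The map $T$ is triangular and Lipschitz, so its iterates obey the same Lipschitz bounds as before. The proof of Proposition~\ref{prevalent}, restricted to these test functions, therefore shows that~\eqref{uniform} holds for all large $N$ on a prevalent subset of $\mathcal B'$. Intersect these subsets over $\ep$ and $A$. The proofs of Theorem~\ref{thm rate} and Theorem~\ref{thm boxes}\,(i) use only this bound and the dynamics of the last two coordinates, which is unchanged.
\end{proof}

\begin{remark}
Several questions remain. The set $\mathcal G$ comes from a Borel--Cantelli argument, and we cannot exhibit an explicit analytic $g$ satisfying Theorem~\ref{thm rate}. For $g=0$ this would give square root cancellation in Weyl sums of every degree.

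Theorem~\ref{thm boxes}\,(ii) for $d=3$ would require equidistribution of the affine base in all squares of side $N^{-1/3+\delta}$, whereas~\eqref{upper3} only reaches $N^{-1/4+\delta}$. It would also be interesting to identify the factor $N^{o(1)}$ in Theorem~\ref{thm rate}, and in particular to decide whether it is bounded when $\alpha<d/2$.
\end{remark}

\end{document}
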